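\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RT}{\R^2}
\newcommand{\LOP}{L^1_p(\RT)}
\newcommand{\LTP}{L^2_p(\RT)}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\cu}{\mathbf{c}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ve}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
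\newcommand{\osc}{\operatorname{osc}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\rbx}{\hfill$\vartriangleleft$}
\newcommand{\SECT}[1]{\refstepcounter{section}%
\section*{\centerline{\normalsize\bf\thesection. #1}}%
\addcontentsline{toc}{section}{\thesection. #1}}
\newcommand{\SUB}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\large\bf A short proof of the Menger curvature criterion\\[1mm]
for traces of Sobolev $L^2_p$-functions in the plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\renewcommand{\thefootnote}{}
\footnotetext{{\it Math Subject Classification} 46E35}}

\begin{abstract}
Let $p>2$. P.~Shvartsman described the trace norm of $\LTP$ on an arbitrary
finite set by means of oscillations weighted by Menger curvature. We give a
short self-contained proof of his theorem. It rests on the fact that the Menger
curvature of a triangle is the modulus of the complex second divided difference
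of $\bar z$ at its vertices. This reduces the geometric part of the argument to
Newton's interpolation formula. The rest is one dyadic stopping time
construction, used twice.
\end{abstract}

\tableofcontents

\SECT{Introduction.}

Let $2<p<\infty$ and let $m$ be $1$ or $2$. We write $L^m_p(\RT)$ for the space
of locally integrable functions on the plane whose weak derivatives of order $m$
are $p$-integrable, and we put
$$
\|F\|_{L^m_p(\RT)}:=\Big(\int_{\RT}|\nabla^mF|^p\,dx\Big)^{1/p}.
$$
Since $p>2$, each such function has a representative of class $C^{m-1}$, and we
always work with that representative. Our subject is the following question.

\begin{problem}\label{PR}
Let $f$ be a real function on a finite set $E\subset\RT$. Express, up to a
factor depending only on $p$, the {\it trace norm}
$$
\|f\|_{\LTP|_E}:=\inf\{\|F\|_{\LTP}:\ F:\RT\to\R,\ F\in\LTP,\ F|_E=f\}
$$
through the values of $f$ and the geometry of $E$.
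\end{problem}

Questions of this type go back to H.~Whitney \cite{W1,W2}. For $p=\infty$ see
P.~Shvartsman \cite{S-LS} and, for derivatives of any order, C.~Fefferman
\cite{F-W}. First order Sobolev spaces are treated in \cite{S-W1}. A.~Israel
\cite{Is} constructed a bounded linear extension operator for $\LTP|_E$, and
Fefferman, Israel and G.~K.~Luli \cite{FIL} did so for $L^m_p(\R^n)|_E$, $p>n$.
Both works express the trace norm through linear functionals produced by their
constructions. An explicit geometric answer to Problem \ref{PR} was found by
Shvartsman \cite{S}, and our purpose is to give a short proof of it.

We use the notation of \cite{S}. A {\it square} $Q$ is closed and has sides
parallel to the axes. Its center is $c_Q$, its area is $|Q|$, and $\tau Q$ is
the concentric square $\tau$ times as large. We write $\|\cdot\|$ for the
uniform norm and $|\cdot|$ for the Euclidean norm. Distances and diameters refer
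to the uniform norm, so that $d_Q:=\diam Q$ is the side length of $Q$.

A {\it triple} is a set $\Delta=\{z_1,z_2,z_3\}$ of three distinct points. If
they are collinear, we number them so that $z_2$ is the middle one and put
$$
D_\Delta[f]:=\left|\frac{f(z_1)-f(z_2)}{|z_1-z_2|}
-\frac{f(z_2)-f(z_3)}{|z_2-z_3|}\right|.
$$
Otherwise $\Delta$ is called a {\it triangle}. Its {\it Menger curvature}
$\cu_\Delta$ is the reciprocal of its circumradius, and $P_\Delta[f]$ is the
affine function which agrees with $f$ on $\Delta$.

\begin{theorem}[Shvartsman {\cite[Theorem 1.2]{S}}]\label{MAIN}
Let $2<p<\infty$ and let $\gamma=120$. For every finite set $E\subset\RT$ and
every $f:E\to\R$,
$$
\|f\|_{\LTP|_E}\sim\inf\lambda^{1/p}
$$
with constants depending only on $p$. Here $\lambda$ runs over the positive
numbers with the following two properties.

{\rm (i)} If $Q_1,\dots,Q_n$ are pairwise disjoint squares and
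$\Delta_i\subset E\cap\gamma Q_i$ are collinear triples, then
$$
\sum_{i=1}^n d_{Q_i}^{\,2-p}\,D_{\Delta_i}[f]^p\le\lambda .
$$

{\rm (ii)} Let each of $\Kc$ and $\Qc$ be a finite family of pairwise disjoint
squares. For every $K\in\Kc$ let $\Delta(K)$ be a triangle with
\begin{equation}\label{GSEP}
\Delta(K)\subset E\cap\gamma K,\qquad d_K\le\gamma\diam\Delta(K),
\end{equation}
and let $Q\mapsto Q'$ and $Q\mapsto Q''$ be maps of $\Qc$ into itself with
$Q'\cup Q''\subset\gamma Q$. Then
\begin{equation}\label{CRIT}
\sum_{Q\in\Qc}\frac{d_Q^{\,2-p}\,S_p(f:Q',Q'';\Kc)}
{\{d_{Q'}^{\,2-p}+\sigma_p(Q';\Kc)\}\{d_{Q''}^{\,2-p}+\sigma_p(Q'';\Kc)\}}
\le\lambda,
\end{equation}
where, with $K,K',K''$ ranging over $\Kc$,
\begin{align*}
\sigma_p(Q;\Kc)&:=\sum_{c_K\in Q}\cu_{\Delta(K)}^p|K|,\\
S_p(f:Q',Q'';\Kc)&:=\sum_{\substack{c_{K'}\in Q'\\ c_{K''}\in Q''}}
\|\nabla P_{\Delta(K')}[f]-\nabla P_{\Delta(K'')}[f]\|^p\,
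\cu_{\Delta(K')}^p|K'|\,\cu_{\Delta(K'')}^p|K''|.
\end{align*}
\end{theorem}

\begin{remark}
In \cite{S} the theorem is stated for some absolute constant $\gamma$, and the
value $2^{22}$ is indicated. The proof below works for every $\gamma\ge120$,
with constants depending on $p$ and $\gamma$.\rbx
\end{remark}

The difficult half of the theorem is the sufficiency of (i) and (ii). The only
earlier proof known to us has two long parts. Sections 4--8 of \cite{S} develop
a theory of lacunae of Whitney cubes, of interior and exterior bridges, and of
Sobolev-type selections of set-valued mappings. This reduces the problem to a
description of the space $\LOP+L_p(\RT;\mu)$ for a certain measure $\mu$, which
is the subject of a separate paper \cite{S-SUM}. Here the first part is replaced
by Proposition \ref{EXT} and the second by Proposition \ref{DEC}, and both are
proved in full. The only results we quote are Morrey's inequality and the
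Hardy--Littlewood maximal theorem.

As in \cite{S}, the extension depends linearly on the data, so Israel's theorem
is a by-product.

\begin{theorem}[Israel \cite{Is}]\label{LIN}
If $2<p<\infty$ and $E\subset\RT$ is finite, then there is a linear map
$f\mapsto F$ from $\LTP|_E$ into $\LTP$ with $F|_E=f$ and
$\|F\|_{\LTP}\le C(p)\|f\|_{\LTP|_E}$.
\end{theorem}

\begin{remark}
We do not treat the refinements of Theorem \ref{MAIN} in \cite[Section 11]{S},
such as the formula with $O(\#E)$ functionals depending on six values each. For
$1<p<2$, a formula of that kind and a linear extension operator were recently
obtained by D.~Yang, W.~Yuan and Y.~Zhao \cite{YYZ}. They use an extension
theorem for weighted trees, which was also proved by F.~Jiang and Luli
\cite{JL}. Those methods are not used here.\rbx
\end{remark}

\SECT{Plan of the proof of Theorem \ref{MAIN}.}

We identify $\RT$ with $\CC$. In particular, the gradient of a real function is
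a complex number. A real affine function with gradient $v$ has the form
\begin{equation}\label{AFF}
P(z)=P(0)+\tfrac12\,\bar v z+\tfrac12\,v\bar z .
\end{equation}
Call a function $\alpha+\beta z$, with $\alpha,\beta\in\CC$, {\it holomorphic
affine}. Such a function is determined by its values at two points, exactly as
on the real line. So once the coefficient of $\bar z$ is prescribed, affine
interpolation in the plane behaves like interpolation in one variable. We shall
use complex-valued interpolants throughout and take the real part at the very
end.

In {\bf Section 3} we compute the complex second divided difference of
$f-\frac12v\bar z$. It yields the quantity in (i) for a collinear triple and the
quantity behind (ii) for a triangle. We then prove the necessity of (i) and
(ii). {\bf Section 4} describes a dyadic tiling and its partition of unity. In
{\bf Section 5} we apply it to the set $E$ and extend $f$, given an arbitrary
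function $g\in\LOP$ that prescribes the coefficient of $\bar z$. In {\bf Section
6} we apply it to a measure and obtain a good $g$ from condition (ii). {\bf
Section 7} puts the two steps together.

Several ideas come from earlier work. The reduction to $\LOP+L_p(\RT;\mu)$, with
$\mu$ built from Menger curvatures, is Shvartsman's, and our proof of necessity
is a condensed form of those in \cite{S,S-SUM}. Nested nets and nearest
neighbors also occur in \cite[Section 5]{S}. Section 6 uses the idea of
\cite{S-SUM} of gluing averages over squares where $\mu$ concentrates. We locate
these squares by a minimality argument which resembles the choice of keystone
squares in \cite{Is,FIL}. The tiling is a Calder\'on--Zygmund decomposition of
the kind used in \cite{F-W,Is}, and the stopping rule of Section 6 is familiar
from the theory of Schr\"odinger operators \cite{F-UP}. Gluing Lagrange
interpolants is Whitney's method on the line \cite{W2}. Complex differences and
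extension from plane sets have a long history in function theory, see
\cite{T,D}, and complex formulas for Menger curvature are well known from
M.~Melnikov's work \cite{Me}. What we have not found in the literature is the
use of complex divided differences in Problem \ref{PR}.

The letter $C$ denotes constants depending only on $p$. In Section 3 they may
also depend on the dilation factors $\gamma$ and $\tau$. Functions in $\LOP$ are
allowed to be complex-valued, and $\osc_Sg:=\sup_{x,y\in S}|g(x)-g(y)|$.

\SECT{Theorem \ref{MAIN}: Necessity.}

\SUB{3.1. Complex divided differences and Menger curvature.}
For a complex function $u$ on a triple $\Delta=\{z_1,z_2,z_3\}$ put
$u[x,y]:=(u(x)-u(y))/(x-y)$ and
$$
u[\Delta]:=\frac{u[z_1,z_2]-u[z_2,z_3]}{z_1-z_3}
=\sum_{j=1}^3\frac{u(z_j)}{\prod_{i\ne j}(z_j-z_i)}\,.
$$
This number is linear in $u$, does not depend on the numbering of the points,
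and vanishes if $u$ is holomorphic affine. Let $L$ be the holomorphic affine
function equal to $u$ at $z_1$ and $z_2$. Applying the definition to $u-L$, we
get Newton's formula
\begin{equation}\label{NEWT}
u(z_3)-L(z_3)=(z_3-z_1)(z_3-z_2)\,u[\Delta].
\end{equation}
For $f:\Delta\to\R$ and $v\in\CC$ we define
$$
\rho(f,\Delta;v):=\big|\,(f-\tfrac12\,v\bar z)[\Delta]\,\big|.
$$

\begin{lemma}\label{RHO}
{\rm (a)} If $\Delta$ is a triangle, then
$\rho(f,\Delta;v)=\frac12\,\cu_\Delta\,|\nabla P_\Delta[f]-v|$.

{\rm (b)} If $\Delta$ is collinear with middle point $z_2$, then
$\rho(f,\Delta;v)=D_\Delta[f]/|z_1-z_3|$.

{\rm (c)} In both cases
$\rho(f,\Delta;v)\le\rho(f,\Delta;v')+|v-v'|/\diam\Delta$ for all $v,v'\in\CC$.
\end{lemma}

\begin{proof}
Let $\theta_1$ and $\theta_3$ be the arguments of $z_1-z_2$ and $z_3-z_2$. Then
$$
|\bar z[\Delta]|=\frac{|e^{-2i\theta_1}-e^{-2i\theta_3}|}{|z_1-z_3|}
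=\frac{2\,|\sin(\theta_1-\theta_3)|}{|z_1-z_3|}\,.
$$
For a triangle this equals $\cu_\Delta$ by the law of sines. Since
$f=P_\Delta[f]$ on $\Delta$, formula \eqref{AFF} gives
$f[\Delta]=\frac12\nabla P_\Delta[f]\cdot\bar z[\Delta]$, a product of complex
numbers. This proves (a). In case (b) we have $\bar z[\Delta]=0$. Moreover,
$z_1-z_2$ and $z_2-z_3$ have the same argument, so
$|f[z_1,z_2]-f[z_2,z_3]|=D_\Delta[f]$. Part (c) follows from (a) and (b),
because $\cu_\Delta\le2/\diam\Delta$.
\end{proof}

\SUB{3.2. Oscillations of Sobolev functions.}

\begin{lemma}\label{OSC}
Let $g\in\LOP$, let $\tau\ge1$, and let $\Qc$ be a family of squares with
pairwise disjoint interiors. Then
$$
\sum_{Q\in\Qc}d_Q^{\,2-p}(\osc_{\tau Q}g)^p\le C\,\|g\|_{\LOP}^p .
$$
\end{lemma}

\begin{proof}
Let $q=(p+2)/2$, so that $2<q<p$. Morrey's inequality (see, e.g., \cite{M})
states that $\osc_Sg\le C(q)\,d_S\,(|S|^{-1}\int_S|\nabla g|^q)^{1/q}$ for every
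square $S$. Take $S=\tau Q$. The average on the right is at most
$\Mc[|\nabla g|^q](x)$ for every $x\in Q$, where $\Mc$ is the uncentered
Hardy--Littlewood maximal operator over squares. Hence
$$
d_Q^{\,2-p}(\osc_{\tau Q}g)^p\le C\int_Q\Mc[|\nabla g|^q]^{p/q}\,dx .
$$
Sum over $Q$ and use the boundedness of $\Mc$ on $L_{p/q}(\RT)$, see \cite{St}.
\end{proof}

\SUB{3.3. Condition (ii) in terms of a measure.}
Given squares $K\in\Kc$ and triangles $\Delta(K)$ as in (ii), define a measure
$\mu$ and a function $T$ on the finite set $\{c_K:K\in\Kc\}$ by
\begin{equation}\label{MU}
\mu(\{c_K\}):=\cu_{\Delta(K)}^p|K|,\qquad T(c_K):=\nabla P_{\Delta(K)}[f].
\end{equation}
Then the general term of the sum \eqref{CRIT} is
\begin{equation}\label{J}
J(Q;Q',Q''):=\frac{d_Q^{\,2-p}\iint_{Q'\times Q''}
\|T(x)-T(y)\|^p\,d\mu(x)\,d\mu(y)}
{\{d_{Q'}^{\,2-p}+\mu(Q')\}\{d_{Q''}^{\,2-p}+\mu(Q'')\}}\,.
\end{equation}
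By Lemma \ref{RHO}(a), every function $g:\RT\to\CC$ satisfies
\begin{equation}\label{ID}
\int|T-g|^p\,d\mu=2^p\sum_{K\in\Kc}|K|\,\rho(f,\Delta(K);g(c_K))^p .
\end{equation}

\SUB{3.4. Proof of the necessity.}
Let $\gamma\ge1$, let $F\in\LTP$ be a real extension of $f$, and put
$g:=\nabla F$. We show that the sums in (i) and (ii) are at most
$C\|F\|_{\LTP}^p$.

Let $Q$ be a square, $\Delta\subset E\cap\gamma Q$ a triple and $v:=g(c_Q)$. The
function $G(z):=F(z)-\RE(\bar vz)$ satisfies $|\nabla G|\le\osc_{\gamma Q}g$ on
$\gamma Q$, so its first divided differences on $\gamma Q$ obey the same bound.
Also, $G$ differs from $F-\frac12v\bar z$ by a holomorphic affine function.
Therefore, for any numbering of $\Delta$,
\begin{equation}\label{LOC}
|z_1-z_3|\,\rho(f,\Delta;g(c_Q))=|G[z_1,z_2]-G[z_2,z_3]|\le2\osc_{\gamma Q}g .
\end{equation}
Together with Lemma \ref{RHO}(b) and Lemma \ref{OSC}, this gives the bound in
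(i).

We turn to (ii). Put $\nu(S):=\int_S|T-g|^p\,d\mu$. By \eqref{GSEP}, we can
number $\Delta(K)$ so that $|z_1-z_3|\ge d_K/\gamma$. Then \eqref{ID},
\eqref{LOC} and Lemma \ref{OSC} give $\nu(\RT)\le C\|F\|_{\LTP}^p$. For
$x\in Q'$ and $y\in Q''$ we have
$$
\|T(x)-T(y)\|\le\osc_{\gamma Q}g+|T(x)-g(x)|+|T(y)-g(y)| .
$$
So the double integral in \eqref{J} is at most
$$
3^p\{\mu(Q')\mu(Q'')(\osc_{\gamma Q}g)^p+\nu(Q')\mu(Q'')+\mu(Q')\nu(Q'')\},
$$
and hence
$$
3^{-p}J(Q;Q',Q'')\le d_Q^{\,2-p}(\osc_{\gamma Q}g)^p
+\Big(\frac{d_{Q'}}{d_Q}\Big)^{p-2}\nu(Q')
+\Big(\frac{d_{Q''}}{d_Q}\Big)^{p-2}\nu(Q'').
$$
The sum over $Q\in\Qc$ of the first terms is bounded by Lemma \ref{OSC}. The sum
of the remaining terms is at most
$$
2\sum_{S\in\Qc}\nu(S)\sum_{Q\in\Qc:\ S\subset\gamma Q}(d_S/d_Q)^{p-2}.
$$
Every $Q$ in the inner sum has $d_Q\ge d_S/\gamma$. Those with
$2^k\le d_Q<2^{k+1}$ are disjoint and lie in the square with center $c_S$ and
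side $(\gamma+1)2^{k+1}$, so there are at most $4(\gamma+1)^2$ of them. As
$p>2$, the inner sum is at most $C$. Thus the double sum is at most
$C\nu(\RT)$, and the necessity is proved.\qed

\SECT{Dyadic tiles.}

A {\it box} is a set of the form $[s,s+d)\times[t,t+d)$. The notation $c_Q$,
$d_Q$, $\tau Q$, Lemma \ref{OSC} and definition \eqref{J} apply to boxes as
well. A box is {\it dyadic} if $d$ is an integer power of $2$ and $s,t\in d\Z$.
Two dyadic boxes are either nested or disjoint. The dyadic box of side $2d_Q$
containing a dyadic box $Q$ is denoted by $Q^+$.

Let $\Phi$ be a non-negative function on the set of all boxes such that
\begin{itemize}\itemsep0pt
\item $\Phi(S)\le\Phi(S')$ if $S\subset S'$;
\item there is $\delta>0$ such that $\Phi(S)\le1$ whenever $d_S\le\delta$;
\item $\Phi(S_0)>1$ for some box $S_0$.
\end{itemize}
Call a dyadic box $Q$ {\it light} if $\Phi(3Q)\le1$, and {\it heavy} otherwise.
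The maximal light boxes are called {\it tiles}, and $\Wc$ is the family of all
tiles. Thus $Q^+$ is heavy for every $Q\in\Wc$. Distinct tiles $Q$ and $R$ are
{\it neighbors}, written $Q\lr R$, if their closures meet.

\begin{lemma}\label{TILE}
{\rm (a)} The tiles partition $\RT$, and a bounded set meets finitely many of
them.

{\rm (b)} The neighbors of a tile $Q$ are exactly the tiles which meet
$2Q\setminus Q$. There are at most $12$ of them, and each neighbor $R$ satisfies
$\frac12d_Q\le d_R\le2d_Q$.
\end{lemma}

\begin{proof}
(a) All dyadic boxes of side at most $\delta/3$ are light. All sufficiently
large dyadic boxes $Q$ containing a given point are heavy, because
$3Q\supset S_0$. So every light box lies in a unique tile, and the tiles are
unions of boxes of one fixed small size.

(b) The set $2Q\setminus Q$ consists of $12$ dyadic boxes $N$ of side $d_Q/2$,
each touching $Q$. Since $3N\subset3Q$, each $N$ is light and lies in a tile.
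Hence a tile meeting $2Q\setminus Q$ contains one of these boxes, and so it is a
neighbor of $Q$ of side at least $d_Q/2$. Conversely, every neighbor meets
$2Q\setminus Q$. The bound $d_R\le2d_Q$ follows by symmetry.
\end{proof}

\begin{lemma}\label{GLUE}
There is a smooth, locally finite partition of unity $\{\varphi_Q:Q\in\Wc\}$
with $\supp\varphi_Q\subset2Q$ and the following property. Let $m\in\{1,2\}$,
let $P_Q$, $Q\in\Wc$, be complex-valued polynomials on $\RT$ of degree less than
$m$, and let $H:=\sum_Q\varphi_QP_Q$. Then on every tile $Q$
$$
|H-P_Q|+d_Q^{\,m}\,|\nabla^mH|\le C\max_{R\lr Q}\ \sup_Q|P_R-P_Q| .
$$
\end{lemma}

\begin{proof}
Rescaling one bump function, we get smooth $\psi_Q\ge0$ with $\psi_Q=1$ on $Q$,
$\supp\psi_Q\subset2Q$ and $|\nabla^k\psi_Q|\le Cd_Q^{-k}$ for $k\le2$. By Lemma
\ref{TILE}, $\supp\psi_R$ meets $Q$ only if $R=Q$ or $R\lr Q$. So the sum
$\sum_R\psi_R\ge1$ is locally finite, and the functions
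$\varphi_R:=\psi_R/\sum_S\psi_S$ satisfy $|\nabla^k\varphi_R|\le Cd_Q^{-k}$ on
$Q$ for $k\le2$. Now apply the Leibniz rule to
$H-P_Q=\sum_R\varphi_R\,(P_R-P_Q)$, using that
$|\nabla P|\le Cd_Q^{-1}\sup_Q|P|$ for every affine $P$.
\end{proof}

\SECT{A complex Whitney-type extension.}

\begin{proposition}\label{EXT}
Let $E\subset\RT$ be finite, $\#E\ge2$. There are a finite family $\Kc_E$ of
pairwise disjoint squares and triples $\Delta(K)$, $K\in\Kc_E$, with
\begin{equation}\label{KE}
\Delta(K)\subset E\cap120K,\qquad d_K\le\diam\Delta(K),
\end{equation}
for which the following holds. For every $f:E\to\R$ and every $g\in\LOP$ there
is a smooth $F:\RT\to\R$, depending $\R$-linearly on $(f,g)$, such that $F|_E=f$
and
\begin{equation}\label{EXT-IN}
\|F\|_{\LTP}^p\le C\Big\{\|g\|_{\LOP}^p
+\sum_{K\in\Kc_E}|K|\,\rho(f,\Delta(K);g(c_K))^p\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
We use the tiles of $\Phi(S):=\#(E\cap S)$. Since $3Q^+\subset7Q$, every tile
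$Q$ satisfies
\begin{equation}\label{CARD}
\#(E\cap3Q)\le1,\qquad\#(E\cap7Q)\ge2 .
\end{equation}

{\it Step 1: a point of $E$ for each tile.} We define sets $E_r\subset E$ for
$r=2^k$, $k\in\Z$. For all $r>\diam E$ let $E_r$ be one fixed point of $E$.
Going downwards, let $E_r$ be a maximal subset of $E$ which contains $E_{2r}$
and whose points are at mutual distances at least $r$. Then $\dist(x,E_r)<r$ for
every $x\in E$.

For a tile $Q$ let $a_Q$ be a point of $E_{d_Q/2}$ nearest to $c_Q$. By
\eqref{CARD},
\begin{equation}\label{AQ}
\|a_Q-c_Q\|<\dist(c_Q,E)+\tfrac12d_Q\le4d_Q .
\end{equation}
If $E$ meets $2Q$, the first inequality gives $a_Q\in3Q$. So, by \eqref{CARD},
\begin{equation}\label{INT}
x\in E\cap2Q\quad\Longrightarrow\quad a_Q=x .
\end{equation}
If $R\lr Q$, then both $a_Q$ and $a_R$ belong to $E_{d_Q/4}$. Hence
\begin{equation}\label{SEP}
R\lr Q,\ \ a_R\ne a_Q\quad\Longrightarrow\quad\|a_Q-a_R\|\ge\tfrac14d_Q .
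\end{equation}

{\it Step 2: the triples.} For each $a\in E$ fix a point $a^*\in E\setminus\{a\}$
nearest to $a$. The box $7Q$ contains a point of $E$ other than $a_Q$, so
$\|a_Q^*-a_Q\|\le7.5\,d_Q$ by \eqref{AQ}. If $R\lr Q$, then
$\|a_R-c_Q\|\le4d_R+\frac12(d_R+d_Q)\le9.5\,d_Q$. Thus
\begin{equation}\label{NEAR}
a_Q,\ a_Q^*\ \text{and}\ a_R\ \text{lie within distance}\ 11.5\,d_Q\
\text{of}\ c_Q .
\end{equation}

Call an ordered pair $(Q,R)$ of neighbors {\it active} if
$a_R\notin\{a_Q,a_Q^*\}$. For such a pair $d_Q\le4\diam E$ by \eqref{SEP}, and
$7Q$ meets $E$. So there are finitely many active pairs. A tile $Q$ contains
$16$ pairwise disjoint squares of side $d_Q/5$ and has at most $12$ neighbors.
We can therefore give each active pair $(Q,R)$ its own square
$K=K(Q,R)\subset Q$ of side $d_Q/5$, all these squares being disjoint. They form
the family $\Kc_E$, and we put
$$
\Delta(K):=\{a_Q,a_Q^*,a_R\}.
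$$
By \eqref{NEAR}, $\Delta(K)$ lies within distance $12d_Q=60d_K$ of $c_K$. By
\eqref{SEP}, $\diam\Delta(K)\ge d_Q/4$. This proves \eqref{KE}.

{\it Step 3: the extension.} For $a\in E$ let
$$
P_a(z):=\tfrac12\,g(a)\,\bar z+L_a(z),
$$
where the holomorphic affine function $L_a$ is chosen so that $P_a=f$ at $a$ and
at $a^*$. Put
$$
H:=\sum_{Q\in\Wc}\varphi_Q\,P_{a_Q},\qquad F:=\RE H .
$$
The function $F$ is smooth and depends linearly on $(f,g)$. If $x\in E$ and
$\varphi_Q(x)\ne0$, then $a_Q=x$ by \eqref{INT}. Hence $F|_E=f$.

{\it Step 4: the estimate.} For $Q\lr R$ put
$$
e(Q,R):=|f(a_R)-P_{a_Q}(a_R)|,\qquad\omega_Q:=\osc_{24Q}g .
$$
If $(Q,R)$ is not active, then $e(Q,R)=0$. If it is active and $K=K(Q,R)$, then
Newton's formula \eqref{NEWT}, applied to $u=f-\frac12g(a_Q)\bar z$, gives
$$
e(Q,R)=|a_R-a_Q|\,|a_R-a_Q^*|\;\rho(f,\Delta(K);g(a_Q)).
$$
By \eqref{NEAR} and Lemma \ref{RHO}(c), it follows that
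\begin{equation}\label{ERR}
e(Q,R)\le Cd_Q^{\,2}\,\rho(f,\Delta(K);g(c_K))+Cd_Q\,\omega_Q .
\end{equation}

Next we claim that, for all $Q\lr R$,
\begin{equation}\label{DIFF}
\sup_Q|P_{a_Q}-P_{a_R}|\le C\{e(Q,R)+e(R,Q)+d_Q\,\omega_Q\}.
\end{equation}
Write $a=a_Q$ and $b=a_R$. We may assume that $a\ne b$. We have
$$
P_a(z)-P_b(z)=\tfrac12\,(g(a)-g(b))\,(\bar z-\bar a)+L(z)
$$
with $L$ holomorphic affine. On $24Q$, which contains $a$ and $b$, the first
term on the right has modulus at most $Cd_Q\omega_Q$. The left side has modulus
$e(R,Q)$ at $a$ and $e(Q,R)$ at $b$. So $|L(a)|$ and $|L(b)|$ are bounded by the
right side of \eqref{DIFF}. Finally,
$$
L(z)=L(a)\,\frac{z-b}{a-b}+L(b)\,\frac{z-a}{b-a}\,,
$$
and both fractions are bounded on $Q$ by \eqref{SEP} and \eqref{NEAR}. This
proves \eqref{DIFF}.

Apply Lemma \ref{GLUE} with $m=2$, integrate over each tile, and use
\eqref{DIFF}. Since neighbors have comparable sides, we get
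$$
\int_{\RT}|\nabla^2H|^p\,dx\le C\sum_{Q\in\Wc}\ \sum_{R\lr Q}
d_Q^{\,2-2p}\,e(Q,R)^p+C\sum_{Q\in\Wc}d_Q^{\,2-p}\,\omega_Q^p .
$$
Now \eqref{ERR} and Lemma \ref{OSC} give \eqref{EXT-IN}.
\end{proof}

\SECT{A decomposition in $\LOP+L_p(\RT;\mu)$.}

The next proposition is the case of \cite[Theorem 1.3]{S-SUM} that we need.

\begin{proposition}\label{DEC}
Let $\mu\ne0$ be a finite non-negative measure on $\RT$ with finite support, let
$T:\supp\mu\to\CC$, and let $J$ be given by \eqref{J}. Suppose that
\begin{equation}\label{HYP}
\sum_{Q\in\Qc}J(Q;Q',Q'')\le\lambda
\end{equation}
for every finite family $\Qc$ of pairwise disjoint squares and all maps
$Q\mapsto Q'$, $Q\mapsto Q''$ of $\Qc$ into itself with $Q'\cup Q''\subset26Q$.
Then there is a smooth $g:\RT\to\CC$ such that
$$
\|g\|_{\LOP}^p+\int|T-g|^p\,d\mu\le C\lambda .
$$
The map $T\mapsto g$ is linear and depends only on $\mu$ and $p$.
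\end{proposition}

\begin{proof}
This time we use the tiles of $\Phi(S):=d_S^{\,p-2}\mu(S)$. Every tile $Q$ has
$\Phi(Q)\le\Phi(3Q)\le1$, that is,
\begin{equation}\label{UP}
\mu(Q)\le d_Q^{\,2-p}.
\end{equation}

{\it Step 1: near every tile there is a tile for which \eqref{UP} is almost
sharp.} We claim that for each $Q\in\Wc$ there is $Q^\circ\in\Wc$ with
\begin{equation}\label{LOW}
Q^\circ\subset11Q,\qquad\mu(Q^\circ)\ge6^{-p}\,d_{Q^\circ}^{\,2-p}.
\end{equation}
Among the heavy dyadic boxes $B$ with $5B\subset5Q^+$ choose one of the smallest
side. This is possible because $Q^+$ is heavy and all small boxes are light. The
box $3B$ consists of $36$ dyadic boxes $N$ of side $d_B/2$. Each of them has
$5N\subset5B$, and is therefore light. One of them has $\mu(N)\ge\mu(3B)/36$, so
that $\Phi(N)\ge6^{-p}\Phi(3B)>6^{-p}$. Let $Q^\circ$ be the tile containing this
$N$. Then $\Phi(Q^\circ)>6^{-p}$, which is the inequality in \eqref{LOW}.

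Note that $N^+$ is one of the nine dyadic boxes of side $d_B$ that form $3B$. If
we had $d_{Q^\circ}\ge2d_B$, then $3Q^\circ\supset5N^+\supset3B$, and $Q^\circ$
would be heavy. So $Q^\circ\subset N^+\subset3B\subset5Q^+\subset11Q$, and
\eqref{LOW} is proved. We also note that
\begin{equation}\label{R25}
R\lr Q\quad\Longrightarrow\quad R^\circ\subset11R\subset25Q .
\end{equation}

{\it Step 2: the hypothesis applies to tiles.} If to each tile $Q$ we assign
tiles $Q',Q''\subset25Q$, then
\begin{equation}\label{HYPW}
\sum_{Q\in\Wc}J(Q;Q',Q'')\le\lambda .
\end{equation}
It suffices to bound the sum over a finite family $\Fc\subset\Wc$. Add to $\Fc$
the tiles $Q'$ and $Q''$, $Q\in\Fc$, and for each newly added tile $S$ redefine
$S'=S'':=S$. Replace each tile $[s,s+d)\times[t,t+d)$ of the enlarged family by
the square $[s,s+(1-\ve)d]\times[t,t+(1-\ve)d]$. These squares are pairwise
disjoint. For small $\ve>0$ they contain the same points of $\supp\mu$ as the
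corresponding tiles, and they satisfy $Q'\cup Q''\subset26Q$. Apply \eqref{HYP}
and let $\ve\to0$.

{\it Step 3: the function $g$.} Put
$$
t_Q:=\frac1{\mu(Q^\circ)}\int_{Q^\circ}T\,d\mu,\qquad
g:=\sum_{Q\in\Wc}\varphi_Q\,t_Q .
$$
For each tile $Q$ choose a neighbor $R=R(Q)$ for which $|t_R-t_Q|$ is largest.
By Lemma \ref{GLUE} with $m=1$ and by \eqref{UP},
$$
\int_Q|\nabla g|^p\,dx+\int_Q|T-g|^p\,d\mu
\le Cd_Q^{\,2-p}\,|t_Q-t_R|^p+C\int_Q|T-t_Q|^p\,d\mu .
$$
By \eqref{UP} and \eqref{LOW}, the factors in the denominator of \eqref{J}
satisfy
$$
d_S^{\,2-p}+\mu(S)\le2d_S^{\,2-p},\qquad
d_{S^\circ}^{\,2-p}+\mu(S^\circ)\le C\mu(S^\circ)\qquad(S\in\Wc).
$$
Hence Jensen's inequality gives
\begin{align*}
d_Q^{\,2-p}\,|t_Q-t_R|^p
&\le\frac{d_Q^{\,2-p}}{\mu(Q^\circ)\mu(R^\circ)}
\iint\limits_{Q^\circ\times R^\circ}|T(x)-T(y)|^p\,d\mu\,d\mu
\le CJ(Q;Q^\circ,R^\circ),\\
\int_Q|T-t_Q|^p\,d\mu
&\le\frac1{\mu(Q^\circ)}
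\iint\limits_{Q\times Q^\circ}|T(x)-T(y)|^p\,d\mu\,d\mu
\le CJ(Q;Q,Q^\circ).
\end{align*}
It remains to sum over $Q\in\Wc$ and to apply \eqref{HYPW} twice. This is
allowed by the inclusions in \eqref{LOW} and \eqref{R25}.
\end{proof}

\SECT{Theorem \ref{MAIN}: Sufficiency. Linearity of the extension.}

\SUB{7.1. Proof of the sufficiency.}
Let $\lambda$ satisfy (i) and (ii) for some $\gamma\ge120$. If $\#E\le1$, then
$f$ has a constant extension. Otherwise take the family $\Kc_E$ of Proposition
\ref{EXT}, and let $\Kc$ consist of those $K\in\Kc_E$ for which $\Delta(K)$ is a
triangle.

Define $\mu$ and $T$ by \eqref{MU}. By \eqref{KE}, condition (ii) applies to
$\Kc$, and it gives the hypothesis \eqref{HYP}. Let $g$ be the function provided
by Proposition \ref{DEC}; if $\Kc$ is empty, let $g:=0$. By \eqref{ID},
$$
\|g\|_{\LOP}^p+\sum_{K\in\Kc}|K|\,\rho(f,\Delta(K);g(c_K))^p\le C\lambda .
$$
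For the collinear triples, Lemma \ref{RHO}(b), \eqref{KE} and condition (i) give
$$
\sum_{K\in\Kc_E\setminus\Kc}|K|\,\rho(f,\Delta(K);g(c_K))^p
\le\sum_{K\in\Kc_E\setminus\Kc}d_K^{\,2-p}\,D_{\Delta(K)}[f]^p\le\lambda .
$$
So the extension $F$ of Proposition \ref{EXT} satisfies
$\|F\|_{\LTP}^p\le C\lambda$. Together with Section 3, this proves Theorem
\ref{MAIN}.\qed

\SUB{7.2. Proof of Theorem \ref{LIN}.}
The family $\Kc_E$ and the measure $\mu$ do not depend on $f$, and the maps
$f\mapsto T$, $T\mapsto g$ and $(f,g)\mapsto F$ are linear. Hence $F$ depends
linearly on $f$. It does not depend on $\lambda$, so
$\|F\|_{\LTP}^p\le C\inf\lambda\le C\|f\|_{\LTP|_E}^p$ by the necessity with
$\gamma=120$.\qed

\begin{remark}
If we take $\Phi(S):=2d_S^{\,p-2}\mu(S)$ in Section 6, only the constants
change, and every square $Q$ to which \eqref{HYP} is applied satisfies
$d_Q^{\,p-2}\mu(Q)\le\frac12$. So it is enough to require \eqref{CRIT} when
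$$
d_{Q'}^{\,p-2}\,\sigma_p(Q';\Kc)+d_{Q''}^{\,p-2}\,\sigma_p(Q'';\Kc)\le1
\qquad\text{for all }Q\in\Qc .
$$
This gives the stronger form of the sufficiency stated in
\cite[Theorem 7.1]{S}.\rbx
\end{remark}

\end{document}
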